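\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\bH{{\mathbb H}}
\newcommand\bP{{\mathbb P}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fm{{\mathfrak m}}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\s{\sigma}
\newcommand\wt{\widetilde}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title{The rational fiberings of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

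\begin{abstract}
Let $X$ be a complex or quaternionic flag manifold with any number of
steps. We classify, up to rational homotopy, the fibrations with total
space $X$ whose base and fiber are connected and have finite dimensional
cohomology. They are the projections onto smaller flag manifolds,
together with one family which factors through a projective space. The
proof determines all graded subalgebras over which the coinvariant
algebra of the symmetric group is free. We also obtain a classification
for the maximal rank homogeneous spaces of $\Sp(n)$ and $\SO(2n+1)$ with
$n\geq 9$, when the cohomology of the base needs at least two generators.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $\F$ be $\C$ or $\bH$, and fix positive integers $n_1,\ldots,n_s$
with sum $n$. The flag manifold $X=\Fl(n_1,\ldots,n_s)$ parametrizes the
orthogonal decompositions $\F^n=V_1\oplus\cdots\oplus V_s$ with
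$\dim V_i=n_i$. Any set partition of $\{1,\ldots,s\}$ gives a fiber
bundle $X\to X'$ over another flag manifold, by adding up the spaces
$V_i$ in each block. We call these maps the {\em standard projections}.
The purpose of this paper is to decide, over the rational numbers, which
other fibrations $X$ admits.

A {\em fibering} of a space $X$ will mean a Serre fibration whose total
space is homotopy equivalent to $X$, and whose base $Y$ and fiber $F$ are
path connected with finite dimensional rational cohomology. We write it
as $f:X\to Y$. Examples are the smooth submersions of a closed manifold
with connected fibers and, more generally, the {\em compact fiberings},
in which $F$ and $Y$ have the homotopy type of connected finite
complexes. All cohomology groups have rational coefficients.

The problem of finding the compact fiberings of a homogeneous space
$G/K$, and comparing them with the maps $G/K\to G/K'$ given by
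intermediate subgroups, has a long history. Browder \cite{Br} determined
the possible fibers for spheres, and Casson and Gottlieb \cite{CG} showed
that even dimensional projective spaces have only trivial fiberings.
Halperin \cite{H2} brought minimal models to bear on the question.
Schultz \cite{Sc} began a systematic study of it, and he and Ferdinands
\cite{Fe} excluded nontrivial fiberings for various Grassmannians of
small rank. We know of no earlier classification for flag manifolds with
an arbitrary number of steps, where nontrivial fiberings are plentiful.

\begin{thm}
\label{mainthm}
Let $f:X\to Y$ be a fibering of $X=\Fl(n_1,\ldots,n_s)$. Then $f^*$ is
injective, and one of the following holds.

\smallskip
\noindent
{\em (a)} The map $f$ is rationally equivalent to a standard projection
$X\to X'$. In particular, $f^*\HH^*(Y)=\HH^*(X')$ inside $\HH^*(X)$.

\smallskip
\noindent
{\em (b)} We have $f^*\HH^*(Y)=\Q[h^d]$, where $h$ is the Euler class of
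a summand $V_i$ with $n_i=1$, and $d$ is a divisor of $n$ with $1<d<n$.

\smallskip
\noindent
Each subalgebra in {\em (a)} and {\em (b)} comes from a fibering.
\end{thm}

Thus every fibering is rationally standard if $n$ is prime, or if all the
$n_i$ exceed $1$. For $\F=\C$ and $d=2$, case (b) is realized by
composing $X\to\C\bP^{n-1}$ with the twistor map
$\C\bP^{n-1}\to\bH\bP^{n/2-1}$. For example, the complex flag manifold
$\Fl(1,1,2)$ has exactly five nontrivial fiberings up to rational
equivalence: one over the Grassmannian $\Fl(2,2)$, two over $\C\bP^3$,
and two over $S^4$.

Theorem \ref{mainthm} rests on a statement about the coinvariant algebra
$C$ of a Weyl group $W$. A graded subalgebra $B\subset C$ is called
{\em free} if $C$ is a free $B$-module; in the language of \cite{HW},
$C$ is then a finite free extension of $B$. The invariants $C^H$ of any
reflection subgroup $H\subset W$ form a free subalgebra.

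\begin{thm}
\label{algthm}
Let $C=\Q[x_1,\ldots,x_n]/(e_1,\ldots,e_n)$ be the coinvariant algebra of
$S_n$. The free subalgebras of $C$ are the algebras $C^H$, where
$H\subset S_n$ is generated by transpositions, and the algebras
$\Q[x_i^d]$, where $d$ divides $n$.
\end{thm}

Most of the argument applies equally to the hyperoctahedral group.

\begin{thm}
\label{BCthm}
Let $G$ be $\Sp(n)$ or $\SO(2n+1)$ with $n\geq 9$, let $K\subset G$ be a
closed connected subgroup of maximal rank, and let $f:G/K\to Y$ be a
fibering. Then either $f^*$ identifies $\HH^*(Y)$ with $C^H$, for a
reflection subgroup $H\subset W$ containing the Weyl group of $K$, or
$\HH^*(Y)=\Q[y]/(y^e)$ with $y\in\HH^{4n/e}(Y)$.
\end{thm}

\begin{icor}
\label{spinor}
Let $n\geq 9$, and let $X$ be the Lagrangian Grassmannian
$\Sp(n)/\UU(n)$ or the orthogonal Grassmannian
$\SO(2n+2)/\UU(n+1)=\SO(2n+1)/\UU(n)$. For any fibering $f:X\to Y$, the
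algebra $f^*\HH^*(Y)$ is $\Q$, $\HH^*(X)$, or $\Q\oplus\Q\,c_n$, where
$c_n$ is the top Chern class of the tautological $\UU(n)$-bundle.
\end{icor}

The last possibility occurs for the map $\SO(2n+1)/\UU(n)\to S^{2n}$. We
point out the limits of these results. We do not decide which divisors
$d$ in Theorem \ref{mainthm}(b) can be realized with finite complexes. We
do not list the classes $y$ in Theorem \ref{BCthm}, and we do not treat
general homogeneous spaces of the even orthogonal or the exceptional
groups.

If a free subalgebra $B$ deforms together with $C$, as the fundamental
invariants are given nonzero values, then Galois theory identifies it
with some $C^H$. The algebras $\Q[x_i^d]$ show that such a deformation
need not exist. We prove that the only obstruction which matters is one
class $\ell$ of degree one, taken modulo $B$. To control it, we use the
$W$-invariant vector fields and their action on the fundamental
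invariants, which were studied by Arnold \cite{Ar} and Saito \cite{Sa}.
This action forces the module of derivations of $B$ to be isomorphic to
its module of first order deformations (Proposition \ref{structure}). It
follows that $\ell$ satisfies an equation which is linear, quadratic, or
cubic, according as $B$ has at least three, two, or one generators.

Section \ref{prelim} collects some facts about free subalgebras, and
section \ref{derivs} describes their derivations. In section
\ref{galois} we carry out the Galois theory and settle the case of three
or more generators. Sections \ref{two} and \ref{one} deal with two
generators and one generator, and complete the proof of Theorem
\ref{algthm}. The topological statements are deduced in section
\ref{top}.

\section{Free subalgebras of the coinvariant algebra}
\label{prelim}

\subsection{}
Let $S=\Q[x_1,\ldots,x_n]$. We work in one of two settings. In
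{\em type A}, we have $W=S_n$, $w_i=x_i$, and $n\geq 3$; Theorem
\ref{algthm} is trivial for $n\leq 2$. In {\em type BC}, $W$ is the group
of signed permutations, $w_i=x_i^2$, and $n\geq 9$. We grade $S$ so that
$\deg w_i=1$, allowing degrees in $\frac12\Z$ in type BC. The part of
degree $k$ of a graded algebra $A$ is denoted $A^k$, and $A_+$ is its
ideal of elements of positive degree. Set
\[
p_k=\sum_{i=1}^n w_i^k, \qquad \fa=(p_1,\ldots,p_n), \qquad C=S/\fa.
\]
Recall that $C$ affords the regular representation of $W$, and that $S$
is free over $S^H$ if and only if the subgroup $H\subset W$ is generated
by reflections \cite[V.5]{Bou}.

In type A we need two more standard facts. First, the kernel of
$\Q[x_1,\ldots,x_k]\to C$ is generated by the complete symmetric
polynomials $h_{n-k+1},\ldots,h_n$ in $x_1,\ldots,x_k$. Second, suppose
that the distinct coefficients of $y=\sum c_ix_i$ occur with
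multiplicities $m_1,\ldots,m_t$. Then $y$ is an ample class on a partial
flag variety, so
\begin{equation}
\label{height}
y^N\neq 0 \ \text{ in } C \quad\Longleftrightarrow\quad
N\leq\sum_{a<b}m_am_b .
\end{equation}
In particular, if $y^{2n-3}=0$, then $y$ is a multiple of $x_1$ or of
$x_1+x_2$, after the variables are renumbered.

\begin{lemma}
\label{domain}
Let $R=S/(p_1,\ldots,p_{n-2})$ and $R_0=\Q[p_{n-1},p_n]$. Then
$R\otimes\C$ is a domain, and the fraction field of $R$ is a Galois
extension of that of $R_0$ with group $W$.
\end{lemma}
\begin{proof}
The ring $R$ is a complete intersection of dimension two, free of rank
$|W|$ over $R^W=R_0$. At a complex point of its spectrum other than the
origin, the $w_i$ are the roots of a trinomial $z^n+az+b$ with
$(a,b)\neq(0,0)$. The greatest common divisor of this trinomial and its
derivative divides $(n-1)az+nb$. Hence the $w_i$ take at least $n-2$
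distinct nonzero values, and the Jacobian matrix of
$p_1,\ldots,p_{n-2}$ has a nonzero maximal minor of Vandermonde type. By
Serre's criterion $R\otimes\C$ is normal. Being a connected graded ring,
it is a domain, and the last assertion follows.
\end{proof}

Note that $R$ and $C$ agree in degrees less than $n-1$. A product of
nonzero homogeneous elements of $C$ is therefore nonzero if its degree is
less than $n-1$.

\subsection{}
From now until the end of section \ref{one}, we fix a free subalgebra
$B\neq\Q$ of $C$. Homogeneous elements of $C$ which are linearly
independent in $C/B_+C$ form part of a $B$-basis of $C$.

\begin{lemma}
\label{cancel}
Let $b\in B$ be nonzero and homogeneous, with $\deg b\leq 4$ in type BC.
If $c\in C^1$ and $bc\in B$, then $c\in B$.
\end{lemma}
\begin{proof}
Expand $c$ in a homogeneous $B$-basis of $C$ which contains $1$. The
coefficients of the other basis elements are annihilated by $b$. They
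have degree $0$ in type A and degree at most $\frac12$ in type BC, so
they vanish.
\end{proof}

Avramov \cite{Av} proved that if the target of a flat local homomorphism
of Noetherian rings is a complete intersection, then so are the source
and the closed fiber. Hence $B$ and $C/B_+C$ are complete intersections.
Choose a minimal homogeneous presentation
\[
B=P/\fr, \qquad P=\Q[y_1,\ldots,y_m], \qquad
\fr=(r_1,\ldots,r_m)\subset P_+P_+ ,
\]
where $d_i=\deg y_i$ and $d_1\leq\cdots\leq d_m$. Lift the inclusion
$B\subset C$ to a graded homomorphism $\phi:P\to S$.

\begin{lemma}
\label{minimal}
The elements $\phi(r_1),\ldots,\phi(r_m)$ are part of a minimal system of
generators of $\fa$. Moreover, $\deg r_i\leq n$ and $d_i\leq n/2$ for
each $i$.
\end{lemma}
\begin{proof}
Let $\fm$ be the homogeneous maximal ideal of $P\otimes S$ and $\fk$ the
kernel of $P\otimes S\to C$. The kernel of $S\to C/B_+C$ is generated by
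$n$ elements, and by flatness so is the kernel of $B\otimes S\to C$. Thus
$\fk$ is generated by the $r_i$ and $n$ further elements. As $\fk$ has
height $m+n$, the $r_i$ are linearly independent in $\fk/\fm\fk$. We have
$y_j-\phi(y_j)\in\fk$ and $r_i\in P_+P_+$, so
$r_i-\phi(r_i)\in\fm\fk$. The $\phi(r_i)$ are therefore independent in
$\fa/S_+\fa$, and in particular have degree at most $n$. Finally, since
$B$ is finite dimensional, some relation contains a monomial $y_i^a$, and
here $a\geq 2$.
\end{proof}

\section{Derivations of a free subalgebra}
\label{derivs}

\subsection{}
For $j\geq 0$, consider the $W$-invariant derivation
\[
L_j=\sum_{i=1}^n w_i^{j+1}\frac{\partial}{\partial w_i}
\]
of $S$; in type BC this means $\frac12\sum x_i^{2j+1}\partial/\partial
x_i$. Since $L_jp_k=k\,p_{j+k}$, it preserves $\fa$ and acts on $C$. It
also acts on $\Hom_S(\fa,C)$, by the rule
$L_j\cdot u=L_j\circ u-u\circ L_j$.

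The $C$-module $\Hom_S(\fa,C)$ has a basis $\tau_0,\ldots,\tau_{n-1}$,
where $\tau_k$ sends $p_{n-k}$ to $n-k$ and the other generators $p_i$ to
zero. Set $\tau_k=0$ for $k\geq n$. As $p_i\in\fa^2$ for $i>n$, we obtain
\begin{equation}
\label{witt}
L_j\cdot\tau_k=(k-n)\,\tau_{j+k}.
\end{equation}

\subsection{}
Let $D=\Der(B)$, and let $T$ be the module of first order deformations
of $B$, as in \cite{LS}. These fit in an exact sequence
\begin{equation}
\label{DT}
0\to D\to\Der(P,B)\to\Hom_P(\fr,B)\to T\to 0 .
\end{equation}
The middle terms are free of rank $m$ over $B$, and the map between them
is the Jacobian matrix $(\partial r_i/\partial y_j)$, whose entries lie
in $B_+$. In particular, $\dim D=\dim T$. Tensoring with $C$ over $B$
keeps (\ref{DT}) exact. Thus
\[
M:=D\otimes_BC=\Der(B,C),
\]
and $T\otimes_BC$ is the quotient of $\Hom_P(\fr,C)$ by the restrictions
of derivations $P\to C$.

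Any $\de\in D$ lifts to a derivation $\wt\de$ of $P$ preserving $\fr$,
and acts on $T$ by $\de\cdot t=\de\circ t-t\circ\wt\de$. This does not
depend on the choices made, is $B$-linear in $\de$, and satisfies the
Leibniz rule in $t$. Now let $\theta$ be a derivation of $C$, and write
$\theta|_B=\sum c_i\de'_i$ with $c_i\in C$ and $\de'_i\in D$. Then
$\theta$ acts on $T\otimes_BC$ by
\begin{equation}
\label{pullback}
\theta\cdot(t\otimes c)=t\otimes\theta(c)+\sum_i(\de'_i\cdot t)\otimes c_ic .
\end{equation}

\begin{lemma}
\label{equivariant}
The map $\phi^*:\Hom_S(\fa,C)\to T\otimes_BC$ induced by
$u\mapsto u\circ\phi$ is surjective and commutes with each $L_j$.
\end{lemma}
\begin{proof}
Surjectivity follows from Lemma \ref{minimal}. Write
$L_j|_B=\sum c_i\de'_i$ and lift $c_i$ to $\wt c_i\in S$. The map
$L_j\circ\phi-\sum\wt c_i\,\phi\circ\wt\de'_i$ is a derivation $P\to S$
with values in $\fa$. Its composite with $u\in\Hom_S(\fa,C)$ is a
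derivation $P\to C$, which vanishes in $T\otimes_BC$. Therefore
$\phi^*(L_j\cdot u)$ is represented by
\[
L_j\circ(u\circ\phi)-\sum_i c_i\,(u\circ\phi)\circ\wt\de'_i ,
\]
and by (\ref{pullback}) this also represents $L_j\cdot\phi^*u$.
\end{proof}

The homomorphism $\tau_0\circ\phi$ has degree $-n$, so it sends each
$r_i$ to a constant. It thus defines an element $\tau$ of $T$ itself. Let
$\la_j=L_j|_B\in M$.

\begin{prop}
\label{structure}
The map $\de\mapsto\de\cdot\tau$ is an isomorphism of $B$-modules
$D\to T$. Use it to transport the above actions to $D$ and $M$, and
denote the results by $*$. Then
\begin{equation}
\label{star}
L_j*\la_k=(k-n)\,\la_{j+k} \qquad (j,k\geq 0).
\end{equation}
The module $D$ has minimal generators $\de_0=\la_0,\de_1,\ldots,\de_{m-1}$
with $\deg\de_j=j$, and the relations among them are generated in the
degrees $n-d_1,\ldots,n-d_m$. If we set $\de_j=0$ for $j\geq m$, then
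\begin{equation}
\label{leading}
\la_j\equiv\de_j \pmod{C_+M}, \qquad
\de_i*\de_j\equiv(j-n)\,\de_{i+j}\pmod{B_+D}.
\end{equation}
Finally, the relations $r_i$ have degrees $n,n-1,\ldots,n-m+1$.
\end{prop}
\begin{proof}
Call the given map $\Lambda$. By (\ref{witt}), (\ref{pullback}), and
Lemma \ref{equivariant}, we have
\begin{equation}
\label{KS}
(\Lambda\otimes 1)(\la_j)=L_j\cdot\phi^*\tau_0=-n\,\phi^*\tau_j .
\end{equation}
Hence $\Lambda\otimes 1$ is surjective, and so is $\Lambda$, by faithful
flatness. As $\dim D=\dim T$, it is an isomorphism, of degree $-n$.
Equation (\ref{star}) follows from (\ref{witt}) and (\ref{KS}). The
presentation (\ref{DT}) of $T$ shows that $D$ has $m$ minimal generators,
of degrees $n-\deg r_i$, with relations of degrees $n-d_i$.

The space $M/C_+M=D/B_+D$ is spanned by the $\la_j$, and $\la_j=0$ for
$j\geq n$. The action of $L_1$ preserves $C_+M$, so by (\ref{star}), if
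$\la_k$ lies in $C_+M$ then so does $\la_{k+1}$. Consequently
$\la_0,\ldots,\la_{m-1}$ is a basis of $M/C_+M$. This gives the degrees
of the $r_i$ and the generators $\de_j$. The second congruence in
(\ref{leading}) is the reduction of (\ref{star}) modulo $C_+M$.
\end{proof}

We will use the following consequences of (\ref{pullback}). The product
$\theta*\mu$ is $C$-linear in $\theta\in\Der(C)$ and obeys the Leibniz
rule in $\mu\in M$. If $\theta$ preserves $B$, then
$\theta*D\subset D$. If $\theta$ vanishes on $B$, then it acts on
$M=D\otimes_BC$ through the second factor.

By Proposition \ref{structure}, there is an element $\ell\in C^1$ such
that
\begin{equation}
\label{elldef}
\la_1=\de_1+\ell\,\de_0 .
\end{equation}
In other words, the derivation $L_1-\ell L_0$ of $C$ preserves $B$. For
instance, if $B=\Q[x_1^d]$ in type A, then $\de_1=0$ and $\ell=x_1$.

\section{The Galois correspondence}
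\label{galois}

\subsection{}
Let $r$ be the relation of $B$ of degree $n$. By Lemma \ref{minimal}, we
may scale it so that $\tau_0(\phi(r))=1$.

\begin{lemma}
\label{toprel}
In the ring $R$ we have
\[
\phi(r)=\frac{p_n}{n}+\ell'\,\frac{p_{n-1}}{n-1},
\]
where $\ell'\in R^1=C^1$ satisfies $\ell'-\ell\in B$. If $m=1$, then
$\ell'=\ell$.
\end{lemma}
\begin{proof}
The displayed equation holds with $\ell'=\tau_1(\phi(r))$. Since
$\de_0\cdot\tau=-n\tau$, equations (\ref{KS}) and (\ref{elldef}) give
$\phi^*\tau_1=\ell\tau-\frac1n\,\de_1\cdot\tau$. There is no nonzero
derivation $P\to C$ of degree $1-n$, because $d_i\leq n/2<n-1$. The
identity therefore holds in $\Hom_P(\fr,C)$, and we evaluate it at $r$.
\end{proof}

\begin{prop}
\label{criterion}
If $\ell\in B$, then $B=C^H$ for a reflection subgroup $H\subset W$.
\end{prop}
\begin{proof}
Let $\wt B$ be the $R_0$-subalgebra of $R$ generated by the $\phi(y_i)$.
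The image in $R$ of a relation of degree less than $n$ is a constant
multiple of $p_{n-1}$. Together with Lemma \ref{toprel}, this shows that
$\phi(\fr)\subset(p_{n-1},p_n)\wt B$. Hence $\wt B$ is generated as an
$R_0$-module by lifts of a homogeneous basis of $B$. These lifts are
independent in $C=R/(p_{n-1},p_n)$, so they are part of an $R_0$-basis of
$R$. Thus $\wt B$ has rank $\dim B$ over $R_0$.

By Lemma \ref{domain}, the fraction field of $\wt B$ is the fixed field
of a subgroup $H\subset W$ of index $\dim B$. Then $B\subset C^H$, and
equality holds since $\dim C^H=[W:H]$. Now $S/S^H_+S=C/B_+C$ has
dimension $|W|/\dim B=|H|$, which is the rank of $S$ over $S^H$. It
follows that $S$ is free over $S^H$, so $H$ is generated by reflections.
\end{proof}

\subsection{}
Equation (\ref{star}) computes $\la_3$ in two ways, and yields
\begin{equation}
\label{twoways}
(2-n)\,L_2*\la_1=(1-n)\,L_1*\la_2 .
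\end{equation}

\begin{prop}
\label{three}
If $m\geq 3$, then $B=C^H$ for a reflection subgroup $H\subset W$.
\end{prop}
\begin{proof}
An element of $M$ of degree $k\in\{1,2,3\}$ has the form
$\sum_{i\leq k}c_i\de_i$ with $c_i\in C^{k-i}$. The class of $c_{k-1}$ in
$C^1/B^1$ is well defined. Indeed, in type A the relations among the
$\de_i$ change $c_{k-1}$ only by an element of $B_+C\cap C^1=B^1$, while
in type BC there are no relations in these degrees. We use the sign
$\sim$ when the terms with $i<k-1$ are dropped and $c_{k-1}$ is taken
modulo $B^1$.

By (\ref{leading}) we have $\de_i*\de_j\sim(j-n)\de_{i+j}$. When $L_1$ or
$L_2$ differentiates a coefficient, the result is zero or has degree at
least two, and is dropped. From (\ref{elldef}) we get
$L_1*\la_1\sim(1-n)\de_2+(1-2n)\ell\,\de_1$, that is,
\[
\la_2\sim\de_2+\frac{2n-1}{n-1}\,\ell\,\de_1 .
\]
It follows that
\[
L_2*\la_1\sim(1-n)\de_3+(1-3n)\ell\,\de_2, \qquad
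L_1*\la_2\sim(2-n)\de_3+(3-3n)\ell\,\de_2 .
\]
Since $(2-n)(1-3n)-(1-n)(3-3n)=-(n+1)$, equation (\ref{twoways}) implies
that $\ell\in B$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Subalgebras with two generators}
\label{two}

This section is devoted to the proof of the following result.

\begin{prop}
\label{twoprop}
If $m=2$, then $B=C^H$ for a reflection subgroup $H\subset W$.
\end{prop}

The relations of $B$ have degrees $n-1$ and $n$. Hence
$\dim B=n(n-1)/(d_1d_2)$, and the socle of $B$ is its one dimensional
part of top degree $2n-1-d_1-d_2$.

\subsection{}
Assume first that we are in type A and $d_1=1$. If $d_2=1$, then a
general element $y$ of $B^1$ has at least three distinct coefficients,
and $y^{2n-2}=0$. By (\ref{height}), their multiplicities are $1,1,n-2$.
After renumbering, $B^1$ is spanned by $x_1$ and $x_2$, so
$B=C^{S_{n-2}}$.

If $d_2\geq 2$, then $n\geq 4$ and $y_1^{2n-3}=0$, so we may take $y_1$
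to be $x_1$ or $x_1+x_2$. In the first case $\de_1(y_1)=(x_1-\ell)y_1$
lies in $B$. Then $\ell\in B$ by Lemma \ref{cancel}, and Proposition
\ref{criterion} applies.

In the second case, let $B'=C^{S_2\times S_{n-2}}=\Q[y_1,x_1x_2]$. As
$y_1^{2n-4}\neq 0$, we have $d_2=2$, and $y_1^{2n-4}$ spans the socle of
both $B$ and $B'$. Taking its annihilator in $C$ gives $B_+C=B'_+C$.
Therefore $y_2=b'+c\,y_1$, with $b'\in B'$ and $c\in C^1$. The product
$y_2y_1^{2n-6}$ belongs to the socle of $B$, so $c\,y_1^{2n-5}\in B'$.
Lemma \ref{cancel} for $B'$ shows that $c\in B'$. Thus $B\subset B'$, and
the two algebras have the same dimension.

\subsection{}
For the remainder of the section, we assume that $d_1\geq 2$ in type A.
In that type $d_1$ and $d_2$ are coprime, since $P$ has elements of
degrees $n-1$ and $n$; hence $d_2\geq 3$ and $n\geq 6$. The module $M$ is
generated by $\la_1$ and $\de_0$, and by Proposition \ref{structure} its
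relations have degree
\begin{itemize}
\item greater than $4$ in type BC;
\item at least $4$ in type A, unless $n=6$ and $(d_1,d_2)=(2,3)$;
\item at least $3$ in this last case, which we call {\em exceptional}.
\end{itemize}
In particular, there are unique elements $\s\in C^1$ and $\rho\in C^2$
with $\la_2=\s\la_1-\rho\,\de_0$. Using (\ref{star}), we compute that
\begin{align*}
\de_1*\de_1&=(L_1-\ell L_0)*(\la_1-\ell\,\de_0)\\
&=\bigl((2n-1)\ell-(n-1)\s\bigr)\la_1+
\bigl((n-1)\rho-L_1\ell-(n-1)\ell^2\bigr)\de_0 .
\end{align*}
This element lies in $D$, so the coefficient of $\la_1$ lies in $B$. We
are free to modify $\de_1$ by an element of $B^1\de_0$, and can thereby
arrange that
\[
\ell=\frac{n-1}{2n-1}\,\s .
\]
The coefficient of $\de_0$ then lies in $B$ as well, which means that
\begin{equation}
\label{quad}
(2n-1)\rho-L_1\s-\frac{(n-1)^2}{2n-1}\,\s^2\in B .
\end{equation}
It suffices to prove that $\s\in B$. Define
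\[
U=\s^2-2\rho-L_1\s \qquad\text{and}\qquad V=L_1\rho-\s\rho .
\]

\begin{lemma}
\label{UV}
If $U=V=0$, then $\s\in B$.
\end{lemma}
\begin{proof}
Let $\nu=2n$, $u=4\rho$, and $v=\s^2-4\rho$. The derivation
$\partial=(2n-1)L_1-(n-1)\s L_0$ preserves $B$, and the hypothesis gives
\[
\partial u=\s u, \qquad \partial v=\nu\s v, \qquad
\partial\s=\tfrac12(u+\nu v).
\]
By (\ref{quad}), $B$ contains $b=u+\nu^2v$. It therefore contains
$\partial b=\s(u+\nu^3v)$ and
\[
\partial^2b-\tfrac32b^2=
\bigl(\nu^4+\tfrac12\nu^3-3\nu^2+\tfrac12\nu+1\bigr)\,uv .
\]
Hence $uv$ and $\partial(uv)=(1+\nu)\s uv$ lie in $B$. If $uv\neq 0$, we
conclude by Lemma \ref{cancel}. Otherwise $u=0$ or $v=0$, because
$4<n-1$. Then $b$ and $\partial b$ are nonzero constants times $\s^2$ and
$\s^3$. Either $\s=0$, or $\s^2\neq 0$ and Lemma \ref{cancel} applies
again.
\end{proof}

\subsection{}
The derivation $\eta=L_2-\s L_1+\rho L_0$ vanishes on $B$. Set
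\[
h=\frac{\eta(\s)}{2n-1} \qquad\text{and}\qquad
\omega_k=\la_{k+2}-\s\la_{k+1}+\rho\la_k ,
\]
so that $\omega_0=0$. By (\ref{star}) we have
$\eta*\la_k=(k-n)\omega_k$. On the other hand, $\eta$ acts on
$D\otimes_BC$ through the second factor. For $k=1$ and $k=2$ this gives
\begin{equation}
\label{omegas}
\omega_1=-h\,\de_0, \qquad
\omega_2\equiv-\frac{2n-1}{n-2}\,h\,\la_1 \pmod{C\de_0}.
\end{equation}
Another application of (\ref{star}) shows that
\begin{equation}
\label{recur}
L_1*\omega_k=(k+2-n)\,\omega_{k+1}+\s\omega_k+U\la_{k+1}+V\la_k .
\end{equation}
For $k=0$, this reads
\begin{equation}
\label{degthree}
U\la_1+\bigl(V+(n-2)h\bigr)\de_0=0 .
\end{equation}
Outside the exceptional case, we deduce that $U=0$ and $V=-(n-2)h$.

In type BC, take $k=1$ in (\ref{recur}) and compare the coefficients of
$\la_1$, using (\ref{omegas}). The result is
\[
nh=\frac{(n-3)(2n-1)}{n-2}\,h-(n-2)h ,
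\]
which simplifies to $(n+1)h=0$. Thus $U=V=0$.

In type A, the linear form $\s$ satisfies $L_1^2\s=2L_2\s$. Consequently
\begin{equation}
\label{typeA}
-\tfrac12L_1U=\eta(\s)+V=(2n-1)h+V .
\end{equation}
Outside the exceptional case we again get $(n+1)h=0$, and so $U=V=0$.

\subsection{}
It remains to consider the exceptional case. Here $B^1=0$, $\dim B=5$,
the top degree of $B$ is $6$, and the relation of degree $5$ is $y_1y_2$.
We may assume that $\s\neq 0$. Let $N=B+B\s$, and note that
$L_1B\subset N$.

The relations of degree three between $\de_1$ and $\de_0$ have
coefficients in $B$. Equation (\ref{degthree}) therefore gives $U\in B$
and $V+(n-2)h\in N$. Combining this with (\ref{typeA}), we find that
$V\in N$. From $U\in B$ and (\ref{quad}) we obtain
\[
\rho\equiv\kappa\s^2, \qquad L_1\s\equiv(1-2\kappa)\s^2 \pmod B,
\qquad\text{where } \ \kappa=\frac{n^2}{4n^2-1}.
\]
Hence $V\equiv\kappa(1-4\kappa)\s^3$ modulo $N$, so $\s^3\in N$. It
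follows that $B[\s]=B+B\s+B\s^2$ has dimension at most $15$ and vanishes
above degree $8$. By (\ref{height}), we may assume that $\s$ is a
multiple of $x_1+x_2$ or of $x_1$.

In the first case $B[\s]$ contains $\s$ and $L_1\s$, which generate the
$15$-dimensional algebra $C^{S_2\times S_4}$. Thus $B$ is contained in
this algebra, on which $L_2=(x_1+x_2)L_1-x_1x_2L_0$. We conclude that
$\s=x_1+x_2$ and $\rho=x_1x_2$, so $U=V=0$ and Lemma \ref{UV} applies.

The second case cannot occur. If $x_1^2\in B$, then $x_1^6=0$ gives
$y_1^3=0$. Otherwise $1,x_1,x_1^2$ are independent over $B$. Write
$x_1^3=bx_1+b'$ with $b\in B^2$ and $b'\in B^3$. Squaring, we get
$b^2=b'^2=0$, so $b=0$ and $y_2^2=0$. In both situations the relation of
degree $6$ has a common factor with $y_1y_2$, which is impossible for a
finite dimensional algebra. This proves Proposition \ref{twoprop}.

\section{Subalgebras with one generator}
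\label{one}

\subsection{}
Suppose that $m=1$. Then $B=\Q[y]/(y^e)$, where $d=\deg y$ satisfies
$de=n$ and $e\geq 2$, and $M\cong C/(y^{e-1})$ with generator $\de_0$.
Write $\la_j=u_j\de_0$, so that $u_1=\ell$. Equation (\ref{star}) becomes
\[
(k-n)\,u_{j+k}\equiv L_ju_k-n\,u_ju_k \pmod{y^{e-1}}.
\]
In particular, $(n-1)u_2\equiv n\ell^2-L_1\ell$. Substituting this in
(\ref{twoways}), we find that
\begin{equation}
\label{cubic}
\Phi:=n\ell^3-(2n-1)\,\ell\,L_1\ell+
\frac{n-1}{n}\bigl((n-2)L_2\ell+L_1^2\ell\bigr)
\end{equation}
lies in the ideal $(y^{e-1})$. Hence $\Phi=0$ whenever $n-d>3$.

\subsection{}
We now work in type A, and show that $y$ is a multiple of $x_i^d$ for
some $i$. If $d=1$, this follows from (\ref{height}), since $y^n=0$.

Next, let $(n,d)=(4,2)$. Modulo $\fa$, we can write
\[
y=\sum_i\alpha_ix_i^2+\beta_1(x_1x_2+x_3x_4)+\beta_2(x_1x_3+x_2x_4)+
\beta_3(x_1x_4+x_2x_3).
\]
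By Lemma \ref{toprel}, $y^2$ takes the same nonzero rational value at all
permutations of the point $(1,-1,\sqrt{-1},-\sqrt{-1})$. The value of $y$
at this point is
\[
(\alpha_1+\alpha_2-\alpha_3-\alpha_4)+2\sqrt{-1}\,(\beta_2-\beta_3).
\]
If the common value of $y^2$ were negative, the three real numbers
$\beta_j$ would be at equal nonzero distances from each other. So it is
positive, the $\beta_j$ are all equal, and they may be taken to be zero.
The three numbers $\alpha_1+\alpha_j-\alpha_k-\alpha_l$, for
$\{j,k,l\}=\{2,3,4\}$, then determine $y$ and have equal absolute values.
The eight choices of signs correspond to the elements $\pm x_i^2$.

\subsection{}
In the remaining cases $d\geq 2$ and $n\geq 6$. Write
$\ell=\sum c_ix_i$ and $\ell_k=\sum c_ix_i^k$, so that
\[
\Phi=n\ell^3-(2n-1)\,\ell\,\ell_2+(n-1)\,\ell_3 .
\]

\begin{lemma}
\label{onevar}
After renumbering the variables, $\ell$ is a multiple of $x_1$ in $C$.
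\end{lemma}
\begin{proof}
For a set $J$ of indices, let $\partial_J$ be the operator which
antisymmetrizes in the variables $x_j$, $j\in J$, and divides by their
Vandermonde product. It is linear over $S^W$, and so preserves $\fa$.

Assume that $\Phi=0$. The coefficient of $x_i^2x_j$ in $\Phi$ is
$3nc_i^2c_j-(2n-1)c_ic_j$. Applying $\partial_{ijk}$, we get
$(c_i-c_j)(c_i-c_k)(c_j-c_k)=0$ for all distinct $i,j,k$. Thus
$\ell=c\,(x_1+\cdots+x_k)$ with $1\leq k\leq n/2$, after renumbering. As
$n-k\geq 3$, the equation $\Phi=0$ holds in $\Q[x_1,\ldots,x_k]$. If
$c\neq 0$ and $k\geq 2$, the coefficients of $x_1^3$ and $x_1^2x_2$ give
$(c-1)(nc-n+1)=0$ and $3nc=2n-1$, which are incompatible.

If $\Phi\neq 0$, then $(n,d)=(6,3)$ and $y$ is proportional to $\Phi$.
The equation $L_1y=3\ell y$ becomes
\begin{equation}
\label{quartic}
18\ell^4-51\ell^2\ell_2+37\ell\,\ell_3+11\ell_2^2-15\ell_4=0 .
\end{equation}
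Applying $\partial_{ijk}\partial_{ab}$ for five distinct indices gives
$(c_i-c_j)(c_i-c_k)(c_j-c_k)(c_a-c_b)=0$. So the $c_i$ take at most two
values, or four of them are equal. Up to renumbering, we have
$\ell=\alpha x_1+\beta x_2$ or $\ell=c\,(x_1+x_2+x_3)$.

In the first case (\ref{quartic}) holds in $\Q[x_1,x_2]$, and the
coefficient of $x_1^3x_2$ is
$\alpha\beta\,(72\alpha^2-102\alpha+37)$. The quadratic factor has no
real root, so $\alpha\beta=0$. In the second case the left hand side of
(\ref{quartic}) is a multiple of $h_4(x_1,x_2,x_3)$. Equating the
coefficients of $x_1^3x_2$ and $x_1^2x_2x_3$ gives $144c^4=37c^2$, and
hence $c=0$, because $c$ is rational.
\end{proof}

By Lemmas \ref{toprel} and \ref{onevar}, the element $\phi(y)^e$ of $R$
is invariant under the stabilizer $S_{n-1}$ of $x_1$. Since $R\otimes\C$
is a domain, $\phi(y)$ is either invariant or alternating. A nonzero
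alternating element has degree at least $\binom{n-1}{2}>d$. Therefore $y$
lies in $C^{S_{n-1}}=\Q[x_1]$, and is a multiple of $x_1^d$.

Together with Propositions \ref{three} and \ref{twoprop}, this shows that
every free subalgebra is listed in Theorem \ref{algthm}. Conversely,
$C^H$ is free when $H$ is a reflection subgroup, and $\Q[x_i]/(x_i^n)$ is
free over its subalgebra $\Q[x_i^d]$ when $d$ divides $n$. The proof of
Theorem \ref{algthm} is complete.

\section{Fiberings}
\label{top}

\subsection{}
Let $G$ be a compact connected Lie group and $K$ a closed connected
subgroup of maximal rank. The space $X=G/K$ is simply connected, and its
Sullivan minimal model has finitely many generators. By Borel \cite{Bo},
we have $\HH^*(X)=C^{W_K}$, where $W_K$ is the Weyl group of $K$. For a
quaternionic flag manifold, this ring is that of the corresponding
complex flag manifold with all degrees doubled.

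We require two theorems of Halperin. In a fibration with simply connected
base, whose connected fiber has finite dimensional cohomology, if the
minimal model of the total space has finitely many generators, then so do
those of the base and the fiber \cite{H2}. A minimal model with finitely
many generators, finite dimensional cohomology, and nonzero Euler
characteristic has cohomology in even degrees only \cite{H1}.

\begin{lemma}
\label{leray}
For any fibering $f:X\to Y$, the map $f^*$ identifies $\HH^*(Y)$ with a
free subalgebra of $C$ contained in $C^{W_K}$.
\end{lemma}
\begin{proof}
The base is simply connected, since $X$ is simply connected and $F$ is
connected. We have $\chi(F)\chi(Y)=\chi(X)\neq 0$, so by the theorems
just quoted $F$ and $Y$ have no cohomology in odd degrees. The Serre
spectral sequence degenerates, and $\HH^*(X)$ is free over $\HH^*(Y)$.
Moreover, $C$ is free over $\HH^*(X)$.
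\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
Apply Theorem \ref{algthm} to $B=f^*\HH^*(Y)$, with
$W_K=S_{n_1}\times\cdots\times S_{n_s}$. If $B=\Q[x_i^d]$ with $1<d<n$,
then the invariance of $x_i^d$ under $W_K$ means that $x_i$ belongs to a
block of size one, and we are in case (b).

If $B=C^H$, then $H\supset W_K$, as $C$ is the regular representation.
The orbits of $H$ are therefore unions of blocks, and $B=\HH^*(X')$ for a
standard projection $X\to X'$. A simply connected space whose cohomology
is the complete intersection $P/\fr$ has the minimal model
$P\otimes\bigwedge(z_1,\ldots,z_m)$, with $dz_i=r_i$. The space $X$ is
formal, and a morphism from this model to $\HH^*(X)$ must annihilate the
odd generators $z_i$. It is thus determined by its effect on cohomology,
so $f$ is rationally equivalent to $X\to X'$.

Conversely, for any $B$ in (a) or (b), the morphism just described is
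induced by a map from $X$ to a simply connected rational space with
cohomology $B$. As $\HH^*(X)$ is free over $B$, the homotopy fiber of
this map has the finite dimensional cohomology $\HH^*(X)/B_+\HH^*(X)$.
\qed

\subsection{Proofs of Theorem \ref{BCthm} and Corollary \ref{spinor}}
Let $B=f^*\HH^*(Y)$, which is a free subalgebra in type BC by Lemma
\ref{leray}. If $B=\Q$, we take $H=W$. If $m\geq 2$, then $B=C^H$ by
Propositions \ref{three} and \ref{twoprop}, and $H\supset W_K$ as above.
If $m=1$, the single relation has degree $n$ by Proposition
\ref{structure}, which corresponds to cohomological degree $4n$. This
proves Theorem \ref{BCthm}.

In the situation of the corollary we have $W_K=S_n$. Suppose that $m=1$,
and let $q_k=\sum x_i^k$. The element $\ell$ is uniquely determined by
(\ref{elldef}), so it is $S_n$-invariant, and $\ell=c\,q_1^2$ for some
$c\in\Q$. Since $n-d>3$, the expression $\Phi$ in (\ref{cubic}) vanishes.
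We have $L_jq_k=\frac k2q_{k+2j}$, so $\Phi$ is equal to $nc^3q_1^6$ plus
a linear combination of $q_1^3q_3$, $q_3^2$, and $q_1q_5$. These four
monomials are linearly independent in
$C^{S_n}=\Q[q_1,\ldots,q_n]/(q_2,q_4,\ldots,q_{2n})$. Hence $\ell=0$, and
Proposition \ref{criterion} applies.

In all cases, then, $B=C^H$ for a reflection subgroup $H\supset S_n$. The
only such subgroups are $S_n$, $W$, and the Weyl group of type
$\mathrm{D}_n$. The invariants of the last one in $C$ are spanned by $1$
and $x_1\cdots x_n=\pm c_n$. \qed

\end{document}
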